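\documentclass[a4paper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title[Artinian vs. Frobenius]{Artinian rings are subrings of Frobenius rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{example}[theorem]{Example}
 \newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}

\newcommand{\field}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Soc}{Soc}

\begin{document}

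\begin{abstract}
We prove that every left or right artinian ring embeds in a Frobenius ring, which may be taken local if the given ring is local. In characteristic $p^n$ the Frobenius ring has the form $A\otimes W$, where $A$ is a finite ring and $W$ is a noncommutative Cohen ring. On the way, we show that every division ring of characteristic $p$ is contained in one that lifts to characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Frobenius and quasi-Frobenius rings go back to Nakayama \cite{Nakayama}. They are the artinian rings with the best duality theory, and one would like to know how restrictive it is to be a subring of one of them. For finite dimensional algebras it is no restriction at all, since the trivial extension of such an algebra by its dual is symmetric, see \cite[\S 16]{Lam}. The same construction embeds any artinian ring with a Morita self-duality in a quasi-Frobenius ring, see \cite{Muller,Xue}. This covers Artin algebras, and it turns local rings into local rings.

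A general artinian ring has no self-duality. It may be artinian on one side only. Even if it is artinian on both sides, its indecomposable injective modules need not be finitely generated. Rosenberg and Zelinsky \cite{RZ} reduced this finiteness to a question on the dimensions of bimodules over division rings, and the solutions of Artin's problem by Cohn \cite{Cohn:1961} and Schofield \cite{Schofield:Artin} show how badly those dimensions can behave. We refer to \cite{Xue} for the consequences in duality theory, and to \cite{LT} for a recent account of Artin's problem.

Two general embedding theorems are nevertheless available. Schofield proved that a right artinian algebra over a field is a subring of a simple artinian ring \cite[Chapter 7]{Schofield:book}. Menal and V\'amos, in their study of embeddings into rings with self-injectivity properties, proved that every ring is a subring of a self FP-injective ring \cite{MV}. The second result gives no chain condition. The first one depends on coproducts over a ground field, and its conclusion is already false for $\Z/4\Z$. Nor is it enough to replace simple artinian rings by matrix rings over local rings, because of an example of Bergman \cite{Bergman}. As far as we know, it has remained open whether an artinian ring which contains no field must be a subring of a quasi-Frobenius ring.

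Here we show that it must. More precisely, every left or right artinian ring $R$ embeds in a Frobenius ring $S$ with the same number of simple modules, in such a way that $J(R)=R\cap J(S)$. The Frobenius structure is not built on $R$ itself. It is lifted from a finite ring along a flat extension of the coefficients. The coefficient rings are noncommutative versions of those in Cohen's structure theorem \cite{Cohen}. Both their construction and their action on a faithful $R$-module are governed by the obstruction theory of Hochschild \cite{Hochschild} and Gerstenhaber \cite{Gerstenhaber}. We remove the obstructions by enlarging the residue division ring, by means of Cohn's embedding theorem for firs, until it contains enough injective bimodules.

Section \ref{sec:prelim} fixes the terminology and states the problem. Division rings are lifted to Cohen rings in Section \ref{sec:division}, and bimodules over $R/J(R)$ are lifted to $R$ in Section \ref{sec:bimodules}. Section \ref{sec:frobenius} does the same for Frobenius structures. These three steps are put together in Section \ref{sec:answer}, which also contains two examples on the limits of the result.

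\section{Preliminaries}\label{sec:prelim}

Rings are associative and unital, and subrings and homomorphisms respect the identity. The Jacobson radical of a ring $S$ is denoted by $J(S)$. Recall that $S$ is quasi-Frobenius if it is left and right artinian and right self-injective, and that it is Frobenius if moreover $\Soc(S_S)\cong (S/J(S))_S$. Both notions are left-right symmetric, see \cite[\S\S 15--16]{Lam}. The question to be answered is the following.

\begin{problem}\label{problem}
Is every right artinian ring a subring of a quasi-Frobenius ring? If it is local, is it a subring of a local quasi-Frobenius ring?
\end{problem}

Let $\Lambda$ be a commutative local artinian ring whose maximal ideal is generated by one element $\pi$. We put $\field=\Lambda/\pi\Lambda$, and we let $n\geq 1$ be the least integer with $\pi^n=0$. The cases to keep in mind are $\Lambda=\Z/p^n\Z$ and $\Lambda$ a field. Bimodules over $\Lambda$-algebras are always $\Lambda$-central, and a division algebra is a division $\field$-algebra of any dimension. Thus, the bimodules over a division algebra $K$ are the left modules over $K^e=K\otimes_\field K^{op}$, and injectivity refers to this category. A $\Lambda$-algebra is called finite if it is finitely generated as a $\Lambda$-module.

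Since $\pi$ is nilpotent, flat $\Lambda$-modules are free. If $F$ is free, any lifting of an $\field$-basis of $F/\pi F$ is a basis of $F$, and multiplication by $\pi^m$ gives an isomorphism
\begin{equation}\label{layers}
F/\pi F\cong \pi^mF/\pi^{m+1}F\qquad (0\leq m<n).
\end{equation}

\begin{definition}
A \emph{Cohen algebra} is a $\Lambda$-algebra $W$ which is free as a $\Lambda$-module and such that $W/\pi W$ is a division ring. We call $W/\pi W$ the residue ring of $W$.
\end{definition}

\begin{remark}\label{chain}
Every nonzero element of a Cohen algebra $W$ is a power of $\pi$ times a unit. Hence the one-sided ideals of $W$ are the ideals $\pi^jW$, and $W$ is artinian on both sides. By \eqref{layers}, the annihilator of $\pi^{n-j}$ is $\pi^jW$, so $W$ is self-injective by Baer's criterion. Any matrix over $W$ is diagonalized by elementary operations, taking as pivot an entry divisible by the least power of $\pi$. Therefore every finitely generated right $W$-module is a direct sum of modules $W/\pi^jW$.
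\end{remark}

The only deep result that we use is due to Cohn.

\begin{theorem}[{\cite{Cohn:1971}, \cite[\S\S 2.6 and 7.5]{Cohn:2006}}]\label{cohn}
The following statements hold.
\begin{enumerate}
\item Finitely many division algebras can be embedded in a common division algebra.
\item If $E$ is a bimodule over a division algebra $K$, the tensor ring $T_K(E)=K\oplus E\oplus (E\otimes_KE)\oplus\cdots$ can be embedded in a division algebra.
\end{enumerate}
\end{theorem}

Indeed, coproducts over $\field$ of division algebras and tensor rings over division rings are firs, and every fir has a division ring of fractions.

Finally, if $X$ is a bimodule over a division algebra $K$, an $r$-cochain on $K$ with values in $X$ is an $\field$-multilinear map $K^r\to X$. The Hochschild coboundary is denoted by $\partial$. In low degrees,
\[
\begin{split}
\partial h(x,y)&=xh(y)-h(xy)+h(x)y,\\
\partial b(x,y,z)&=xb(y,z)-b(xy,z)+b(x,yz)-b(x,y)z.
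\end{split}
\]
The cohomology is $H^r(K,X)=\Ext^r_{K^e}(K,X)$, so it vanishes for $r\geq1$ when $X$ is injective.

\section{Lifting division rings}\label{sec:division}

The goal of this section is to produce Cohen algebras with large residue rings. We begin with two observations on bimodules.

\begin{lemma}\label{absorb}
Let $K$ be a division algebra and let $E$ be a $K$-bimodule containing $K$ as a subbimodule. There exist a division algebra $K'\supseteq K$ and an injective morphism of $K$-bimodules $E\to K'$ which is the identity on $K$. In particular, every $K$-bimodule embeds in a division algebra containing $K$.
\end{lemma}

\begin{proof}
Embed $T_K(E)$ in a division algebra $K'$ by Theorem \ref{cohn}. Let $z$ be the element $1\in K\subseteq E$, regarded as an element of degree one of $T_K(E)$. It is nonzero and it commutes with $K$, so $x\mapsto xz^{-1}$ is an injective morphism of $K$-bimodules $E\to K'$. The element $a\in K\subseteq E$ equals $az$ in $T_K(E)$, hence it is sent to $a$. For the last statement, given a bimodule $Y$, take $E=K\oplus Y$.
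\end{proof}

\begin{lemma}\label{restrict}
If $K\subseteq K'$ are division algebras, every injective $K'$-bimodule is injective as a $K$-bimodule.
\end{lemma}

\begin{proof}
Restriction has the exact left adjoint $Y\mapsto K'\otimes_KY\otimes_KK'$.
\end{proof}

Let $K_0\subseteq K_1$ be division algebras. Applying Lemma \ref{absorb} repeatedly to injective hulls, we get division algebras $K_i$ and injective $K_i$-bimodules $I_i$ such that
\begin{equation}\label{tower}
K_i\subseteq I_i\subseteq K_{i+1}\qquad(i\geq1).
\end{equation}
Set $L=\bigcup_iK_i$. We say that a cochain on $K_i$ with values in $L$ is \emph{bounded} if all its values lie in a single $K_j$. A cochain on $L$ with values in $L$ is \emph{locally bounded} if its restriction to each $K_i$ is bounded. Both conditions are preserved by $\partial$.

\begin{lemma}\label{bounded}
Let $c:L^3\to L$ be a locally bounded $3$-cocycle which vanishes on $K_0^3$. Then $c=\partial b$ for a locally bounded $2$-cochain $b$ which vanishes on $K_0^2$.
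\end{lemma}

\begin{proof}
First, a bounded cocycle of positive degree on $K_i$ is the coboundary of a bounded cochain. Indeed, its values lie in $I_j$ for some $j>i$. This is an injective $K_i$-bimodule by Lemma \ref{restrict}, so the cocycle is the coboundary of a cochain with values in $I_j\subseteq K_{j+1}$.

We construct bounded $2$-cochains $b_i$ on $K_i$ such that $b_0=0$, $\partial b_i$ is the restriction of $c$, and $b_{i+1}$ extends $b_i$. Suppose that $b_i$ is given. By the first paragraph, there is a bounded $2$-cochain $b'$ on $K_{i+1}$ whose coboundary is the restriction of $c$. On $K_i$, the difference $b'-b_i$ is a bounded $2$-cocycle. By the first paragraph again, it equals $\partial h$ for a linear map $h:K_i\to K_j$ and some $j$. Extend $h$ to a linear map $\widetilde h:K_{i+1}\to K_j$, and put $b_{i+1}=b'-\partial\widetilde h$. This cochain has the required properties, and we let $b$ be the union of the $b_i$.
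\end{proof}

\begin{theorem}\label{liftdivision}
Let $W$ be a Cohen algebra with residue ring $K_0$, and let $K_1\supseteq K_0$ be a division algebra. There exists a Cohen algebra $W'\supseteq W$ whose residue ring, as an extension of $K_0$, contains $K_1$.
\end{theorem}

\begin{proof}
Let $K_i$ and $L$ be as in \eqref{tower}. Choose $\field$-bases $\mathcal B_0\subseteq\mathcal B_1\subseteq\cdots$ of $K_0\subseteq K_1\subseteq\cdots$. Let $F_i$ be the free $\Lambda$-module on $\mathcal B_i$ and $F=\bigcup_iF_i$, so that $F/\pi F=L$. We identify $F_0$ with $W$ by lifting $\mathcal B_0$ to a basis of $W$. Lifting coordinates, we fix a set theoretic section $s:L\to F$ of the projection such that $s(0)=0$ and $s(K_i)\subseteq F_i$ for all $i$.

Call a $\Lambda$-bilinear product $\mu:F\times F\to F$ admissible if it induces the product of $L$, it restricts to the product of $W$ on $F_0$, and for each $i$ there is $j$ with $\mu(F_i,F_i)\subseteq F_j$. Its associator is
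\[
[x,y,z]_\mu=\mu(\mu(x,y),z)-\mu(x,\mu(y,z)).
\]
We claim that, for $1\leq m\leq n$, there is an admissible product $\mu_m$ whose associator takes values in $\pi^mF$. For basis elements $x,y$, let $\mu_1(x,y)$ be their product in $W$ if both are in $\mathcal B_0$, and the image under $s$ of their product in $L$ otherwise. This settles the case $m=1$.

Suppose that $\mu=\mu_m$ is given and $m<n$. The associator is $\Lambda$-trilinear, so by \eqref{layers} its class modulo $\pi^{m+1}F$ defines a $3$-cochain $c:L^3\to L$. It vanishes on $K_0^3$ because $W$ is associative. It is locally bounded because $\mu$ is admissible and $F_j\cap\pi^mF=\pi^mF_j$. Writing $\mu$ as juxtaposition, we have the identity
\[
w[x,y,z]_\mu-[wx,y,z]_\mu+[w,xy,z]_\mu-[w,x,yz]_\mu+[w,x,y]_\mu z=0,
\]
which is valid for any bilinear product and shows that $\partial c=0$. Write $c=\partial b$ as in Lemma \ref{bounded}. Let $\widetilde b:F\times F\to F$ be the bilinear map given by $s(b(x,y))$ on basis elements, and set $\mu_{m+1}=\mu+\pi^m\widetilde b$. This product is admissible. Since $2m\geq m+1$, the class of its associator in $\pi^mF/\pi^{m+1}F\cong L$ is
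\[
c(x,y,z)+b(xy,z)+b(x,y)z-b(x,yz)-xb(y,z)=(c-\partial b)(x,y,z)=0.
\]
The claim follows.

As $\pi^n=0$, the product $\mu_n$ is associative. The identity $e$ of $W$ is idempotent for $\mu_n$. Therefore $x\mapsto x-\mu_n(e,x)$ is an idempotent $\Lambda$-endomorphism of $F$. Its image lies in $\pi F$, so it is nilpotent, and hence zero. The same holds on the right. Thus $W'=(F,\mu_n)$ is a Cohen algebra containing $W$, and its residue ring is $L$.
\end{proof}

The following consequence is the form in which Theorem \ref{liftdivision} will be applied.

\begin{corollary}\label{injectiveresidue}
For every division algebra $D$ there is a Cohen algebra $W$ whose residue ring $K$ contains $D$ and is injective as a $D$-bimodule.
\end{corollary}

\begin{proof}
Let $\lambda$ be an infinite regular cardinal greater than the cardinality of $D^e$. We define a chain of Cohen algebras $W_\alpha$, for $\alpha\leq\lambda$, with residue rings $K_\alpha$. Theorem \ref{liftdivision}, applied to the Cohen algebra $\Lambda$, gives $W_0$ with $D\subseteq K_0$. Given $W_\alpha$, Lemma \ref{absorb} and Theorem \ref{liftdivision} give $W_{\alpha+1}\supseteq W_\alpha$ such that $K_\alpha\subseteq I_\alpha\subseteq K_{\alpha+1}$ for an injective $K_\alpha$-bimodule $I_\alpha$. At a limit ordinal we take the union. It is flat, hence free, over $\Lambda$, and its reduction modulo $\pi$ is the union of the previous residue rings.

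Put $W=W_\lambda$ and $K=K_\lambda$. By the choice of $\lambda$, a morphism from a left ideal of $D^e$ to $K$ has its image in $K_\alpha$ for some $\alpha<\lambda$. By Lemma \ref{restrict} it extends to a morphism $D^e\to I_\alpha\subseteq K$, and Baer's criterion applies.
\end{proof}

Although we shall not need it, the same argument lifts all the way to characteristic zero.

\begin{corollary}\label{charzero}
Every division ring $D$ of characteristic $p>0$ is contained in a division ring of the form $W/pW$, where $W$ is a torsion free and $p$-adically complete ring.
\end{corollary}

\begin{proof}
Repeat the proof of Theorem \ref{liftdivision} with $K_0=\Z/p\Z$, $K_1=D$, $\pi=p$, free abelian groups $F_i$, and $F_0=\Z$. Now \eqref{layers} holds for all $m$, so we get products $\mu_m$ for all $m\geq1$, with $\mu_{m+1}\equiv\mu_m$ modulo $p^m$. They converge to an associative product on the $p$-adic completion $W$ of $F$. The element $1\in F_0$ is its identity, because an idempotent additive endomorphism with image in $pW$ has its image in $\bigcap_mp^mW=0$.
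\end{proof}

\section{Lifting bimodules}\label{sec:bimodules}

In this section $R$ is a nonzero right artinian $\Lambda$-algebra, $J=J(R)$ and
\[
\Delta=R/J=\prod_{s=1}^t\mathcal M_{d_s}(D_s).
\]
Since $\pi R\subseteq J$, each $D_s$ is a division algebra. We write $r_s\in\mathcal M_{d_s}(D_s)$ for the image of $r\in R$. The $\Delta$-bimodules $G_i=J^i/J^{i+1}$, for $i\geq0$, are finitely generated on the right, and almost all of them are zero.

Let $D$ be a division algebra equipped with embeddings of $D_1,\dots,D_t$, which exists by Theorem \ref{cohn}. Denote by $N_s(D)$ the space of columns $D^{d_s}$, with $\Delta$ acting through its $s$-th factor. It is a simple $\Delta$-$D$-bimodule, since $\Delta$ contains the matrix units. Put $N(D)=\bigoplus_sN_s(D)$. We call a $\Delta$-$D$-bimodule \emph{triangular} if it has a finite filtration whose factors are of the form $N_s(D)$. As $N_s(D)\otimes_DD'=N_s(D')$, this property is preserved when $D$ is extended to a division algebra $D'$.

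\begin{lemma}\label{triangular}
Let $X$ be a $\Delta$-$D$-bimodule of finite right dimension. There is a division algebra $D'\supseteq D$ such that $X\otimes_DD'$ is triangular.
\end{lemma}

\begin{proof}
We use induction on the dimension, and we may assume $X\neq0$. Choose $s$ such that the $s$-th factor of $\Delta$ does not annihilate $X$, and let $e_{ij}$ be its matrix units. Then $e_{11}X$ is a nonzero $D_s$-$D$-bimodule, and it is contained in the $D$-bimodule $D\otimes_{D_s}e_{11}X$. By Lemma \ref{absorb}, there are a division algebra $C\supseteq D$ and an injective morphism of $D_s$-$D$-bimodules $h:e_{11}X\to C$. Now
\[
x\mapsto\bigl(h(e_{11}x),\dots,h(e_{1d_s}x)\bigr)^{T}
\]
is a nonzero morphism of $\Delta$-$D$-bimodules $X\to N_s(C)$. The induced morphism $X\otimes_DC\to N_s(C)$ is surjective because its target is simple. It remains to apply the induction hypothesis to its kernel.
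\end{proof}

We apply Lemma \ref{triangular} to $\bigoplus_iG_i\otimes_\Delta N(D)$. After enlarging $D$ we may thus assume, by the Jordan--H\"older theorem, that every $G_i\otimes_\Delta N(D)$ is triangular. For this $D$, fix a Cohen algebra $W$ with residue ring $K$ as in Corollary \ref{injectiveresidue}, and put
\[
N=N(K),\qquad X_i=G_i\otimes_\Delta N.
\]
The $\Delta$-$K$-bimodules $X_i$ are triangular, and in particular of finite right dimension.

Until the end of the section, morphisms of left modules are written on the right of their arguments. The space $\Hom_\Delta(N,X_i)$ is a $K$-bimodule by the rule $(v)(afb)=((va)f)b$.

\begin{lemma}\label{vanishing}
$H^2(K,\Hom_\Delta(N,X_i))=0$ for every $i$.
\end{lemma}

\begin{proof}
Tensoring $N$ over $K$ with the bar resolution of $K$ gives a resolution of $N$ by the $\Delta$-$K$-bimodules $N\otimes_\field K^{\otimes r}\otimes_\field K$. They are projective because $\Delta$ is semisimple. The complex of bimodule morphisms from this resolution to $X_i$ is the Hochschild complex of $K$ with values in $\Hom_\Delta(N,X_i)$. Moreover, $N=N(D)\otimes_DK$, and $-\otimes_DK$ is an exact left adjoint of the exact restriction functor. Hence
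\[
H^2(K,\Hom_\Delta(N,X_i))\cong\Ext^2_{\Delta\otimes_\field K^{op}}(N,X_i)\cong\Ext^2_{\Delta\otimes_\field D^{op}}(N(D),X_i).
\]
So it suffices to see that $X_i$ is injective as a $\Delta$-$D$-bimodule.

We have $X_i=Y\otimes_DK$, where $Y=G_i\otimes_\Delta N(D)$ has finite right dimension over $D$. Consider the $D$-$\Delta$-bimodule $Y^*=\Hom(Y_D,D_D)$. Evaluation gives an isomorphism of $\Delta$-$D$-bimodules $Y\otimes_DK\cong\Hom({}_DY^*,{}_DK)$. Therefore, for any $\Delta$-$D$-bimodule $Z$,
\[
\Hom_{\Delta\otimes_\field D^{op}}(Z,X_i)\cong\Hom_{D^e}(Y^*\otimes_\Delta Z,K).
\]
The right hand side is exact in $Z$, since $\Delta$ is semisimple and $K$ is an injective $D$-bimodule.
\end{proof}

\begin{theorem}\label{liftbimodule}
There exists an $R$-$W$-bimodule $M$ with the following properties.
\begin{enumerate}
\item $M$ is a projective generator as a left $R$-module. In particular, it is faithful.
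\item $M/JM\cong N$ as bimodules.
\item $M$ has finite length as a right $W$-module, and each composition factor of the bimodule $M$ is isomorphic to some $N_s(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The left $R$-module $N$ is a direct sum of simple modules, and every simple left $R$-module occurs in it. Let $M$ be the direct sum of the projective covers of these summands. Then $M$ is a projective generator, and we identify $M/JM$ with $N$. We have to lift the action of $K$ on $N$ to an action of $W$ on $M$.

Let $E=\End({}_RM)$ and $E_i=\{f\in E: Mf\subseteq J^iM\}$. These are ideals of the $\Lambda$-algebra $E$ such that $E_iE_j\subseteq E_{i+j}$ and $\pi E_i\subseteq E_{i+1}$, and $E_i=0$ for large $i$. Since $M$ is flat, multiplication gives an isomorphism
\begin{equation}\label{graded}
X_i=G_i\otimes_\Delta N\cong J^iM/J^{i+1}M.
\end{equation}
Under it, any $f\in E$ acts as $\operatorname{id}\otimes\overline f$, where $\overline f$ is the endomorphism of $N$ induced by $f$. Since $M$ is projective,
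\[
E/E_1\cong\End({}_\Delta N)\quad\text{and}\quad E_i/E_{i+1}\cong\Hom_\Delta(N,X_i).
\]
The action of $K$ on $N$ gives a homomorphism $K\to E/E_1$. The resulting $K$-bimodule structure on $E_i/E_{i+1}$ is the one considered in Lemma \ref{vanishing}.

Let $\rho_1:W\to K\to E/E_1$ be the composite. Suppose that it has been lifted to a homomorphism of $\Lambda$-algebras $\rho_i:W\to E/E_i$ for some $i\geq1$. As $W$ is free over $\Lambda$, there is a $\Lambda$-linear map $\theta:W\to E/E_{i+1}$ lifting $\rho_i$. Then
\[
c(x,y)=\theta(x)\theta(y)-\theta(xy)
\]
is $\Lambda$-bilinear and takes values in $E_i/E_{i+1}$. This module is annihilated by $\pi$, so $c$ factors through a $2$-cochain on $K$, which is a cocycle by associativity. By Lemma \ref{vanishing}, $c=\partial h$ for some linear map $h:K\to E_i/E_{i+1}$. Regard $h$ as a map on $W$ and set $\rho_{i+1}=\theta-h$. Since $E_i^2\subseteq E_{i+1}$,
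\[
\rho_{i+1}(x)\rho_{i+1}(y)=\theta(xy)+c(x,y)-xh(y)-h(x)y=\theta(xy)-h(xy)=\rho_{i+1}(xy).
\]
Also, $\rho_{i+1}(1)$ is an idempotent congruent to $1$ modulo a nilpotent ideal, so it equals $1$. Thus $\rho_{i+1}$ is a homomorphism of $\Lambda$-algebras lifting $\rho_i$.

After finitely many steps we reach a homomorphism $W\to E$. It makes $M$ an $R$-$W$-bimodule satisfying (1) and (2), and \eqref{graded} becomes an isomorphism of bimodules. Since the $X_i$ are triangular, (3) follows.
\end{proof}

\section{Lifting Frobenius algebras}\label{sec:frobenius}

A finite $\Lambda$-algebra $A$ is called symmetric if there is a $\Lambda$-linear functional $\varepsilon:A\to\Lambda$ such that $\varepsilon(ab)=\varepsilon(ba)$ for all $a,b\in A$, and the map
\begin{equation}\label{alpha}
\alpha:A\to\Hom_\Lambda(A,\Lambda),\qquad\alpha(a)(b)=\varepsilon(ab),
\end{equation}
is bijective. The next lemma is the classical trivial extension construction.

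\begin{lemma}\label{trivial}
Every finite $\Lambda$-algebra $B$ is a subalgebra of a finite symmetric $\Lambda$-algebra $A=B\oplus B^*$, where $B^*$ is an ideal of square zero.
\end{lemma}

\begin{proof}
Let $B^*=\Hom_\Lambda(B,\Lambda)$ with its usual bimodule structure. Define $(b,f)(b',f')=(bb',bf'+fb')$ and $\varepsilon(b,f)=f(1)$. Then $\varepsilon((b,f)(b',f'))=f'(b)+f(b')$. This form is symmetric, and \eqref{alpha} is bijective because finitely generated $\Lambda$-modules are reflexive.
\end{proof}

\begin{proposition}\label{liftfrobenius}
Let $W$ be a Cohen algebra with residue ring $K$, and let $A$ be a finite symmetric $\Lambda$-algebra with $A/J(A)=\prod_s\mathcal M_{d_s}(\field)$. Then $S=A\otimes_\Lambda W$ is a Frobenius ring, $J(S)=J(A)\otimes_\Lambda W$, and $S/J(S)=\prod_s\mathcal M_{d_s}(K)$.
\end{proposition}

\begin{proof}
The ring $S$ is finitely generated as a left and as a right $W$-module, so it is artinian on both sides. The ideal $J(A)\otimes_\Lambda W$ is nilpotent, and the quotient by it is the semisimple ring
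\[
\overline S=(A/J(A))\otimes_\field K=\prod_s\mathcal M_{d_s}(K).
\]
This identifies the radical.

Extend $\varepsilon$ to $\widehat\varepsilon:S\to W$ by $\widehat\varepsilon(a\otimes w)=\varepsilon(a)w$, and consider the morphism of right $S$-modules
\[
\widehat\alpha:S\to\Hom(S_W,W_W),\qquad\widehat\alpha(x)(y)=\widehat\varepsilon(xy).
\]
Since $A$ is finitely generated and $W$ is free over $\Lambda$, we have
\[
\Hom(S_W,W_W)\cong\Hom_\Lambda(A,W)\cong\Hom_\Lambda(A,\Lambda)\otimes_\Lambda W.
\]
Under these isomorphisms $\widehat\alpha=\alpha\otimes\operatorname{id}_W$, so $\widehat\alpha$ is bijective. By Remark \ref{chain}, $W_W$ is injective. Hence the coinduced module $\Hom(S_W,W_W)$ is injective over $S$, and $S$ is quasi-Frobenius.

The socle of $\Hom(S_W,W_W)$ consists of the morphisms which vanish on $J(S)$. They take their values in $\pi^{n-1}W\cong K$, so $\Soc(S_S)\cong\Hom(\overline S_K,K_K)$. Finally, $A/J(A)$ is a symmetric $\field$-algebra by means of the sum of the matrix traces. The previous paragraph, applied to $\field$, $A/J(A)$ and $K$, shows that $\Hom(\overline S_K,K_K)\cong\overline S$ as right $\overline S$-modules. Thus $S$ is Frobenius.
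\end{proof}

\section{An answer to the embedding problem}\label{sec:answer}

We are now ready to solve Problem \ref{problem}. We deal first with $\Lambda$-algebras.

\begin{theorem}\label{main}
Let $R$ be a nonzero left or right artinian $\Lambda$-algebra with $R/J(R)=\prod_{s=1}^t\mathcal M_{d_s}(D_s)$. There exist a finite symmetric $\Lambda$-algebra $A$, a Cohen algebra $W$ whose residue ring $K$ contains $D_1,\dots,D_t$, and an injective homomorphism of $\Lambda$-algebras
\[
\varphi:R\to S=A\otimes_\Lambda W
\]
such that
\begin{enumerate}
\item $S$ is a Frobenius ring and $S/J(S)=\prod_{s=1}^t\mathcal M_{d_s}(K)$,
\item $\varphi^{-1}(J(S))=J(R)$, and the induced map $R/J(R)\to S/J(S)$ is given entrywise by the inclusions $D_s\subseteq K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Passing to opposite rings if necessary, we may assume that $R$ is right artinian. Take $W$, $K$ and $M$ as in Theorem \ref{liftbimodule}, and write endomorphisms on the left again. Since $M$ is faithful, $R\subseteq\End(M_W)$. By Remark \ref{chain}, there is an isomorphism of right $W$-modules
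\begin{equation}\label{decomposition}
M\cong\bigoplus_{j=1}^n(W/\pi^jW)^{m_j}=P\otimes_\Lambda W,\quad\text{where}\quad P=\bigoplus_{j=1}^n(\Lambda/\pi^j\Lambda)^{m_j}.
\end{equation}
As $P$ is finitely presented and $W$ is flat, it yields an isomorphism of $\Lambda$-algebras
\[
\End(M_W)\cong\End_\Lambda(P)\otimes_\Lambda W.
\]

We choose \eqref{decomposition} with some care. Put $M[j]=\{x\in M:\pi^jx=0\}$ and
\[
U_j=(M[j]+\pi M)/(M[j-1]+\pi M)\qquad(1\leq j\leq n).
\]
The $U_j$ are the factors of a filtration of $M/\pi M$ which is stable under $\End(M_W)$. The standard generators of the summand $(W/\pi^jW)^{m_j}$ give a right $K$-basis of $U_j$. Every invertible matrix over $K$ lifts to an invertible matrix over $W$, so we may prescribe these bases arbitrarily. By Theorem \ref{liftbimodule}(3), the bimodule $U_j$ has a composition series with factors of the form $N_s(K)$. We take a basis of $U_j$ which lifts the standard bases of these factors. Then each $r\in R$ acts on $U_j$ by a block upper triangular matrix, in which the diagonal block attached to a factor $N_s(K)$ is $r_s$. We say that this block has type $s$. All types occur, because $M/\pi M$ maps onto $M/JM\cong N$.

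The action on the analogous subquotients of $P$ is a surjective homomorphism
\[
q:\End_\Lambda(P)\to\prod_j\mathcal M_{m_j}(\field),
\]
and $q\otimes\operatorname{id}_W$ is the action of $\End(M_W)$ on the $U_j$. The kernel of $q$ is nilpotent, since a product of $n$ of its elements maps $P$ into $\pi P$. Let $T\subseteq\prod_j\mathcal M_{m_j}(\field)$ be the subalgebra of those tuples of block upper triangular matrices, of the shapes just described, in which any two diagonal blocks of the same type are equal. Taking diagonal blocks is a surjection $T\to\prod_s\mathcal M_{d_s}(\field)$ with nilpotent kernel. Hence $B=q^{-1}(T)$ is a finite $\Lambda$-algebra with $B/J(B)=\prod_s\mathcal M_{d_s}(\field)$.

By flatness, $B\otimes_\Lambda W$ is the inverse image of $T\otimes_\field K$ under $q\otimes\operatorname{id}_W$. The algebra $T\otimes_\field K$ is described by the same conditions as $T$, with entries in $K$. Therefore $R\subseteq B\otimes_\Lambda W$, and the image of $r\in R$ in $(B/J(B))\otimes_\field K$ is $(r_1,\dots,r_t)$.

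Finally, let $A=B\oplus B^*$ be as in Lemma \ref{trivial}, so that $A/J(A)=B/J(B)$, and let $\varphi$ be the inclusion $R\subseteq B\otimes_\Lambda W\subseteq A\otimes_\Lambda W$. Proposition \ref{liftfrobenius} gives (1). The image of $\varphi(r)$ in $S/J(S)$ is $(r_1,\dots,r_t)$, which gives (2).
\end{proof}

When $\Lambda$ is a field, the existence of a faithful bimodule of finite right dimension over a division ring is Schofield's theorem \cite[Chapter 7]{Schofield:book}, and Theorem \ref{main} only adds to it the control of the radical. The essential case is $n>1$. For $\Lambda=\Z/p^n\Z$, the algebra $A$ is a finite ring.

\begin{theorem}[Answer to Problem \ref{problem}]\label{answer}
Every left or right artinian ring $R$ is a subring of a Frobenius ring $S$ such that $J(R)=R\cap J(S)$ and both rings have the same number of simple modules. If $R$ is local, $S$ can be chosen local.
\end{theorem}

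\begin{proof}
Let $a$ be the product of the primes which occur as characteristics of simple factors of $R/J(R)$. Since $R$ has finite length on one side, Fitting's lemma for multiplication by $a$ gives, for large $m$, a decomposition into ideals
\[
R=a^mR\oplus\{r\in R:a^mr=0\},
\]
where $a$ is invertible in the first summand. The simple factor rings of that summand have characteristic zero. Hence every nonzero integer is invertible in it, and it is a $\mathbb Q$-algebra. By the Chinese remainder theorem, the second summand is a finite product of algebras over rings $\Z/p^m\Z$. Apply Theorem \ref{main} to each nonzero factor, and let $S$ be the product of the resulting Frobenius rings. If $R$ is local, there is only one factor and $S/J(S)=K$.
\end{proof}

\begin{corollary}
The subrings of left artinian rings, of right artinian rings and of Frobenius rings form one and the same class. This class contains the endomorphism ring of every finitely generated right module over a right artinian ring.
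\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{answer}. For the second, the decomposition in its proof allows us to assume that the ring $R$ is a $\Lambda$-algebra. Let $M$ be as in Theorem \ref{liftbimodule}, and let $X$ be a finitely generated right $R$-module. The functor $-\otimes_RM$ is faithful, so $\End(X_R)$ embeds in the endomorphism ring of the $W$-module $X\otimes_RM$, which has finite length. As in the proof of Theorem \ref{main}, the latter ring has the form $\End_\Lambda(P)\otimes_\Lambda W$ with $P$ finitely generated, so it is artinian.
\end{proof}

One might hope to take $A$ to be a matrix ring, as in Schofield's theorem, at the price of forgetting about the radical. Bergman's example shows that this is impossible.

\begin{example}[{\cite{Bergman}}]
Let $R=\End(\Z/p\Z\oplus\Z/p^2\Z)$, and let $e\in R$ be the projection onto the first summand. Then $pe=0$. Multiplication by $p$ factors through that summand, so $0\neq p\cdot1\in ReR$. Let $\psi:R\to\mathcal M_m(C)$ be a homomorphism, where $C$ is a local ring. If $\psi(e)=0$, then $\psi(p\cdot1)=0$. Otherwise the image of $\psi(e)$ is a nonzero free $C$-module annihilated by $p$, so $pC=0$ and again $\psi(p\cdot1)=0$. Hence $R$ does not embed in any product of matrix rings over local rings.
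\end{example}

Neither can one avoid an infinite extension of the residue rings.

\begin{example}
Let $D=\field(t_0,t_1,\dots)$, and let $\sigma$ be the $\field$-endomorphism of $D$ given by $\sigma(t_i)=t_{i+1}$. Consider the local algebra $R=D\oplus xD$, where $ax=x\sigma(a)$ for $a\in D$ and $x^2=0$. It has right length two. It is not left artinian, since the left dimension of $xD$ is $[D:\sigma(D)]=\infty$. Suppose that $R\subseteq S$, where $S$ is a local Frobenius ring with residue ring $K$. If $K$ had finite left dimension over $D$, then $S$, and hence $R$, would have finite length as a left $R$-module. So this dimension is infinite.

In this case an embedding can be written down. Extend $\sigma$ to the shift automorphism of $\field(t_i:i\in\Z)$, and let $K$ be the division ring of skew Laurent series in $u$ over this field, with $au=u\sigma(a)$. Then $a+xb\mapsto a+uby$ embeds $R$ in $K[y]/(y^2)$.
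\end{example}

We close with a question that our construction leaves untouched.

\begin{problem}
Is every right artinian ring with a polynomial identity a subring of a quasi-Frobenius ring with a polynomial identity?
\end{problem}

A different method would be needed here. As soon as $E\neq K$, the tensor ring used in Lemma \ref{absorb} contains a free algebra of rank two. Hence the division rings of Section \ref{sec:division} will not satisfy a polynomial identity in general, even if $R/J(R)$ is commutative.

\end{document}
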